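\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Nf}{N_{\mathrm f}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{Illumination in Almost Integrable Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a polytope in $\RR^n$ with mirrored facets is completely illuminated from almost every one of its points, provided that the reflections in its facets generate a discrete group. This answers the question of Straus and Klee for such polytopes, and in particular for polycubes, in every dimension. We also give an arrangement of twelve two-sided mirrors in a flat $3$-torus that cannot be illuminated from any point.
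\end{abstract}

\section{Introduction}

A lamp is placed in a room whose walls are mirrors. Must it light every point? If not, can it at least be placed so that it does? Both questions go back to Straus, and Klee \cite{Kle} published the second for polygons. With curved walls both answers are negative \cite{PP}. For polygons, Tokarsky \cite{Tok} answered the first negatively; see \cite{dWT} for the smallest rooms of his type. We study the second question in arbitrary dimension.

A \emph{polytope} is a bounded connected open set $Q\subset\RR^n$, $n\ge2$, which is the interior of its closure and whose boundary lies in finitely many hyperplanes. A billiard trajectory is reflected at boundary points near which $Q$ is a half-space, and stops at all other boundary points. A point \emph{illuminates} another if a trajectory leads from the first to the second. We use Gutkin's term \cite{Gut} for the following class.

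\begin{definition}
A polytope is \emph{almost integrable} if the reflections in the hyperplanes of its facets generate a discrete group of isometries.
\end{definition}

Polycubes are almost integrable. So is every polytope with rational vertices whose facets are normal to vectors $e_i$ or $e_i\pm e_j$, and every polytope made of alcoves of an affine Weyl group.

In the plane much is known when the angles are rational multiples of $\pi$. Hubert, Schmoll and Troubetzkoy \cite{HST} proved that on a Veech surface each source leaves finitely many points dark. Leli\`evre, Monteil and Weiss \cite{LMW} extended this to all translation surfaces, using the theorem of Eskin, Mirzakhani and Mohammadi \cite{EMM}. Wolecki \cite{Wol} deduced that a rational polygon has only finitely many dark pairs, so that all but finitely many sources illuminate it. These results rest on the action of $SL(2,\RR)$. In higher dimension the singularities of the unfolding have directions of their own, which a linear map does not preserve, and this tool is lost. The literature there concerns the density and distribution of trajectories, as in \cite{BCY}, rather than hitting a prescribed point.

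\begin{theorem}\label{thm:main}
Let $Q\subset\RR^n$ be an almost integrable polytope. Every point of $Q$ outside a countable union of algebraic hypersurfaces illuminates all of $\overline Q$.
\end{theorem}

The sources we use are those with algebraically independent coordinates in the lattice coordinates of Section~\ref{sec:mon}. Some sources must be excluded. The product of Tokarsky's room with a cube has a codimension two set of sources, each of which leaves a set of codimension two dark. Discreteness is essential to our proof, and we say nothing about irrational polygons, for which Klee's question remains open.

One case of the theorem concerns a gas of parallel hard cubes.

\begin{corollary}\label{cor:cubes}
Let finitely many labelled unit cubes of equal mass move without rotation in a box with rational side lengths, with faces parallel to those of the box, and collide elastically. From almost every configuration, every configuration in the same component of the open configuration space can be reached by a choice of initial velocities.
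\end{corollary}

The target may depend on the source, and this is the difficulty in Theorem~\ref{thm:main}. Darkness can occur when, normal to a codimension two face, the target varies as a scalar multiple of the source. In the plane, Wolecki \cite{Wol} destroys such a relation by reflecting just one of the two points. We use this device too, but from dimension three on it cannot destroy all the relations, since two of any three signs agree. The obstruction is real.

\begin{theorem}\label{thm:torus}
There is an arrangement of twelve flat two-sided mirrors in $\RR^3/(2\ZZ)^3$, with connected complement, in which no point $x$ illuminates $-x$.
\end{theorem}

In Section~\ref{sec:mon} we show that for a polytope the relations that matter involve disjoint sets of coordinates, so that they can all be destroyed at once. In Section~\ref{sec:seg} we construct the trajectories, by twisting segments along closed geodesics and applying Kronecker's theorem. On surfaces, twists and Kronecker's theorem were applied to illumination in \cite{HST}. Theorem~\ref{thm:torus} is proved in Section~\ref{sec:ex}.

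\section{Unfolding and Monodromy in Almost Integrable Polytopes}\label{sec:mon}

Let $W$ be the group generated by the reflections in the facets of $Q$. The hyperplanes of the reflections in $W$ are the \emph{mirrors}, and they cut $V=\RR^n$ into \emph{chambers}. The chambers contained in $Q$ are the \emph{tiles}. They form a finite set $\Omega$, and their closures cover $\overline Q$. Since the chambers are bounded, $W$ is an affine Weyl group \cite[Ch.~V--VI]{Bou}. With a suitable origin, $W=\Lambda\rtimes\Gamma$, where $\Gamma$ is the Weyl group of a reduced root system in $V^*$ and $\Lambda$ is the coroot lattice. The mirrors are the hyperplanes on which a root takes an integer value. Coordinates, and the word \emph{rational}, refer to a basis of $\Lambda$.

The irreducible components of the root system are the \emph{factors}, and a line spanned by a root is an \emph{axis}. A \emph{flat} is the intersection of two non-parallel mirrors. Its \emph{plane} is the two-dimensional space of covectors that are constant on it. A plane spanned by axes from two different factors contains no other axis. We write $B$ for the union of the flats, and also for its image in $\TT=V/\Lambda$.

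Fix a tile $\Delta$, and let $S$ be the set of reflections in its walls. Each wall of each chamber has a type in $S$, invariant under $W$, and each element of $S$ has an axis. Let $G$ be the free product of groups of order two generated by $S$, and write $\bar g$ for the image of $g\in G$ in $\Gamma$. The group $G$ acts transitively on $\Omega$ on the right. For $a\in S$, the tile $\omega a$ is the neighbour of $\omega$ across its wall of type $a$ if this neighbour is a tile, and is $\omega$ otherwise.

The \emph{unfolding} is the covering of $\TT\setminus B$ whose sheets over each chamber are labelled by $\Omega$, a wall of type $a$ leading from sheet $\omega$ to sheet $\omega a$. Let $M$ be its metric completion. The \emph{folding map} $M\to\overline Q$ sends the point over $p$ in sheet $\omega$ to the unique point of $Wp\cap\overline\omega$. A lift of a straight segment folds to a billiard trajectory if all its intermediate points over $B$ fold to points of the open set $Q$.

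A \emph{meridian} is a loop that follows a path towards a point lying on exactly one flat, circles this flat, and returns. Its plane is that of the flat. Based in $\Delta$, it reads a word $g(ab)^kg^{-1}$, where $a,b\in S$ and $k$ is the order of $ab$ in $W$. Its plane is then the image under $\bar g$ of the span of the axes of $a$ and $b$. The meridians generate the kernel $N_0$ of $G\to W$. Those whose planes lie in a given set generate a subgroup which is normal in $N_0$ and in $\pi_1(\TT\setminus B)$, and which therefore makes sense at every base point.

\begin{lemma}\label{lem:trans}
$N_0$ is transitive on $\Omega$.
\end{lemma}

\begin{proof}
Given a facet of $Q$, let $g$ be the word of a gallery of tiles from $\Delta$ to a tile having a wall, say of type $a$, in this facet. Then $gag^{-1}$ fixes $\Delta\in\Omega$ and maps to the reflection in the facet. So the stabilizer $G_\Delta$ maps onto $W$, and $G=G_\Delta N_0$.
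\end{proof}

\begin{lemma}\label{lem:reflex}
Let $a,b\in S$ belong to different factors and normalize a subgroup $N\le G$. If $(ab)^2$ acts nontrivially on $\Omega/N$, then $b$ moves some $N$-orbit and fixes every tile of another.
\end{lemma}

\begin{proof}
An orbit of $\langle a,b\rangle$ in $\Omega$ is a maximal run of consecutive tiles among the four chambers around a face of codimension two. On it $a$ and $b$ commute, unless it has three elements, in which case they act as distinct transpositions. Let $z\in\Omega/N$ be moved by $(ab)^2$. Then the $\langle a,b\rangle$-orbit of $z$ has three elements, and every $\langle a,b\rangle$-orbit of tiles above it maps onto it bijectively. So $b$ exchanges two of the three classes and fixes every tile of the third.
\end{proof}

\begin{definition}
A \emph{frame} is a set $U$ of axes containing at most one from each factor. A \emph{$U$-meridian} is a meridian whose plane is spanned by two axes of $U$. Let $N^U$ be generated by all the other meridians. The frame is \emph{essential} if $N^U$ is not transitive on $\Omega$.
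\end{definition}

We have $gN^Ug^{-1}=N^{\bar gU}$ and $N^UN^{U'}=N^{U\cap U'}$. By Lemma~\ref{lem:trans}, an essential frame has at least two elements.

\begin{lemma}\label{lem:frames}
Let $U$ be an essential frame that is minimal under inclusion.
\begin{enumerate}[label=(\roman*)]
\item Each axis $\beta\in U$ belongs to a factor of rank one, and is the axis of a generator that acts nontrivially on $\Omega/N^U$.
\item $U$ is disjoint from every other minimal essential frame.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Let $U'$ be a frame not containing $U$. By minimality $N^UN^{U'}$ is transitive, so every $N^{U'}$-orbit meets every $N^U$-orbit. Therefore:
\begin{quote}
$(*)$ If $b\in S$ has its axis in $U\cap U'$ and fixes every tile of some $N^U$-orbit, then $b$ acts trivially on $\Omega/N^{U'}$.
\end{quote}

(i) Let $\alpha\in U$. Since $N^{U\setminus\{\alpha\}}$ is transitive, some $U$-meridian whose plane contains $\alpha$ acts nontrivially on $\Omega/N^U$. After moving $U$ by an element of $\Gamma$, this meridian is $(ab)^2$, where $a$ has axis $\alpha$. Both $\bar a$ and $\bar b$ preserve $U$, so Lemma~\ref{lem:reflex} applies to each of $a$ and $b$ with $N=N^U$.

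Suppose the factor of $\alpha$ has rank at least two. By irreducibility there is a generator $r$ of this factor with $\bar r\alpha\ne\alpha$. By $(*)$, $b$ acts trivially on $\Omega/N^{\bar rU}$, so $rbr$ acts trivially on $\Omega/N^U$. The axis of $r$ is not $\alpha$, so $(rb)^2\in N^U$. Hence $b$ acts trivially on $\Omega/N^U$, contrary to Lemma~\ref{lem:reflex}.

All axes of $U$ thus lie in factors of rank one. In particular $\Gamma$ fixes $U$, and $N^U$ is normal in $G$. We have also shown that each axis of $U$ is the axis of a generator that moves one $N^U$-orbit and fixes another pointwise.

(ii) Suppose $U'\ne U$ is minimal essential and $\beta\in U\cap U'$. Let $b$ and $b'$ be generators with axis $\beta$ having the property just stated for $U$ and $U'$ respectively. By $(*)$, $b$ acts trivially on $\Omega/N^{U'}$ and $b'$ acts trivially on $\Omega/N^U$. So $b\ne b'$, and $bb'$ is a nonzero translation in $W$. Consider the tiles whose $N^U$-orbit is moved by $b$ and whose $N^{U'}$-orbit is moved by $b'$. They form a nonempty set, which is invariant under $b$ and $b'$ and contains no fixed point of either. Applying $b$ and $b'$ alternately gives an infinite row of tiles. This is impossible, since $Q$ is bounded.
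\end{proof}

\begin{lemma}\label{lem:ines}
Let $U$ be a frame that is not essential. Let $N_U$ be generated by the meridians, other than the $U$-meridians, whose planes contain an axis from a factor met by $U$. Then the $U$-meridians act trivially on $\Omega/N_U$.
\end{lemma}

\begin{proof}
Suppose one of them does not. After conjugation it is $(ab)^2$ with $a,b\in S$. Split $S=S_1\sqcup S_2$, where $S_1$ consists of the generators of the factors met by $U$. All conjugates of commutators of an element of $S_1$ with an element of $S_2$ lie in $N_U$. Modulo these, $G$ is the direct product of $\langle S_1\rangle$ and $\langle S_2\rangle$. The transitive group $N^U$ is generated by $N_U$ and by conjugates of words in $S_2$. So its action on $\Omega/N_U$ commutes with $b$, and $b$ fixes all points of $\Omega/N_U$ or none. This contradicts Lemma~\ref{lem:reflex}.
\end{proof}

\begin{lemma}\label{lem:roots}
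For every linear map $A:V^*\to V^*$ there is $\gamma\in\Gamma$ such that each factor has at most one axis that is an eigenline of $A\gamma$ with nonzero eigenvalue, and these eigenvalues are positive.
\end{lemma}

\begin{proof}
The factors can be treated separately. Fix one, and let $f^+(\gamma)$ and $f^-(\gamma)$ count its axes with positive and with negative eigenvalue. Let $O$ be a Weyl group orbit of roots, and let $\gamma$ be uniformly random. For each of the $|O|/2$ pairs $\pm\xi$ in $O$ there is at most one $\xi'\in O$ with $A\xi\in\RR_{>0}\xi'$. The events $\gamma\xi'=\xi$ and $\gamma\xi'=-\xi$ each have probability $1/|O|$. So $O$ contributes at most $1/2$ to the mean of each of $f^+$ and $f^-$.

If there is one orbit, the mean of $2f^-+f^+$ is less than $2$. Some $\gamma$ then has $f^-=0$ and $f^+\le1$.

If there are two orbits, the Weyl group has type $B_k$, $F_4$ or $G_2$ and contains $-1$. So it suffices to find $\gamma$ with $f^++f^-\le1$. If there is none, then $f^++f^-=2$ for all $\gamma$, and $A$ maps each axis of the factor onto an axis of the same orbit. Take a plane containing four or six axes, which alternate between the two orbits. The map $A$ is injective on it, and its image is a plane of the same kind. All such planes are conjugate, so some $A\gamma$ preserves one of them. It permutes the axes of this plane, respecting their orbits and preserving or reversing their cyclic order. Every such permutation is induced by the Weyl group of the plane. Hence another $\gamma$ has $f^++f^-\ge4$, a contradiction.
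\end{proof}

For the rest of the proof we fix a source $x\in Q$ with algebraically independent coordinates $x_1,\dots,x_n$, and an arbitrary target $q\in\overline Q$. We take $\Delta$ to be the tile containing $x$. Extend the derivations $\partial/\partial x_i$ of $\QQ(x_1,\dots,x_n)$ to derivations $\partial_i$ of the field $\RR$. For $w\in V$ put $\partial_w=\sum w_i\partial_i$, and let it act on vectors coordinatewise, so that $\partial_wx=w$. For $y\in\Gamma q$ define linear maps
\[
L:V\to V,\quad Lw=\partial_wy,\qquad\qquad A:V^*\to V^*,\quad A\xi=\xi\circ L .
\]
Replacing $y$ by $\gamma^{-1}y$ replaces $A$ by $A\gamma$.

We choose $y$ in two steps. First we apply Lemma~\ref{lem:roots}. The axes that are eigenlines of $A$ with nonzero eigenvalue now form a frame $E$, and their eigenvalues are positive. Let $U_1,\dots,U_r$ be the minimal essential subsets of $E$, and put $Z_l=\Omega/N^{U_l}$. By Lemma~\ref{lem:frames} the $U_l$ are disjoint, and we can choose $\beta_l\in U_l$ and a generator $b_l$ with axis $\beta_l$ that acts nontrivially on $Z_l$. In the second step we replace $y$ by $\bar b_1\cdots\bar b_r\,y$. This changes the signs of the eigenvalues of $\beta_1,\dots,\beta_r$, and does not change $A$ on any other axis.

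\begin{definition}
A plane, or a flat or meridian with that plane, has \emph{slope} $\lambda$ if $A$ acts on the plane as the scalar $\lambda$. It is \emph{free} if it has no slope. Let $\Nf$ be generated by the free meridians.
\end{definition}

\begin{proposition}\label{prop:choice}
With this choice of $y$:
\begin{enumerate}[label=(\roman*)]
\item the meridians of negative slope act trivially on $\Omega/\Nf$;
\item $\Nf$ and the meridians of slope zero generate a group that is transitive on $\Omega$;
\item $\Nf$ is transitive on $Z_1\times\dots\times Z_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\lambda\ne0$ let $E_\lambda\subset E$ be the set of axes with eigenvalue $\lambda$. The meridians of slope $\lambda$ are the $E_\lambda$-meridians. Each $U_l$ carries eigenvalues of both signs, so no $E_\lambda$ is essential, and Lemma~\ref{lem:ines} applies to it. The generators of $N_{E_\lambda}$ are free or of slope zero. If $\lambda<0$ they are all free, because $E_\lambda$ then meets only factors of rank one. This gives (i). It also shows that all meridians preserve the orbits of the group in (ii), so (ii) follows from Lemma~\ref{lem:trans}.

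The $U_l$-meridians whose planes contain $\beta_l$ are free, and they act trivially on $Z_{l'}$ for $l'\ne l$. They generate a transitive group on $Z_l$, because $U_l\setminus\{\beta_l\}$ is not essential. This gives (iii).
\end{proof}

\section{Segments in the Unfolding}\label{sec:seg}

The first lemma is a version of the minimality theorem of Zemlyakov and Katok \cite{ZK}. For polycube $3$-manifolds see \cite{BCY}.

\begin{lemma}\label{lem:dense}
Let $T$ be a torus, let $B'$ be a finite union of translates of subtori of codimension two, and let $M'\to T\setminus B'$ be a finite connected covering. For almost every direction $d$, every lift of a half-line of direction $d$ that avoids $B'$ is dense in $M'$.
\end{lemma}

\begin{proof}
In the universal cover of $T$, the set $B'$ lifts to countably many affine subspaces. Take $d$ such that its flow on $T$ is minimal, and such that it is parallel neither to one of these subspaces nor to a hyperplane containing two of them. The lines of direction $d$ that meet two given subspaces then lie in a subspace of codimension two.

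Let $Y\subset M'$ be the limit set of the lifted half-line, and let $k(p)\ge1$ be the number of its points over $p\in T\setminus B'$. The function $k$ is upper semicontinuous, and constant on segments of direction $d$ that avoid $B'$. Let $O$ be the open set where it is smallest. By minimality, every segment of direction $d$ and of some fixed length meets $O$. So a point outside $O\cup B'$ flows into $B'$ in bounded time, both forwards and backwards. Hence $T\setminus O$ lies in finitely many compact pieces of subspaces of codimension two, and the preimage of $O$ is connected and dense in $M'$. Since $Y$ is closed and $k$ is constant on $O$, the part of $Y$ over $O$ is both open and closed in this preimage. Therefore $Y=M'$.
\end{proof}

For $m\in\Lambda$ write $v=y+m-x$, and let $\sigma_m(t)=x+tv$, $0\le t\le1$. Suppose that $\sigma_m(t)$ lies on a flat with plane $\Pi$. For rational $\xi\in\Pi$ the number $\xi(x)+t\xi(v)$ is rational, so
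\[
\bigl((1-t)\xi+tA\xi\bigr)(w)+\xi(v)\,\partial_wt=0\qquad(w\in V).
\]
By linearity this holds for all $\xi\in\Pi$. Hence there is a nonzero $\xi\in\Pi$ with
\begin{equation}\label{eq:pass}
\xi(v)=0,\qquad(1-t)\xi+tA\xi=0 .
\end{equation}
In particular, a flat of slope $\lambda$ can be met only if $\lambda\le0$, and only at time $1/(1-\lambda)$.

Now let $B'\subset\TT$ be a union of flats, and let $M'$ be the completion of a finite covering of $\TT\setminus B'$. Call two paths from $x$ to $y$ in $\TT$ \emph{equivalent} if they meet $B'$ at the same finitely many times and points, and if, after cutting them at these times, the lifts of corresponding pieces join the same pairs of points of $M'$.

Let $e\in\Lambda$ be nonzero, and put $\Psi(t,s)=x+tv+se$ for $0\le t\le1$ and $s\in\RR$. Assume that $\Psi$ meets no flat of $B'$ parallel to $e$. Call $t$ a \emph{crossing time} if $\Psi(t,s)$ lies on a flat of $B'$ for some $s$. If $\xi\neq0$ is a rational covector in the plane of this flat with $\xi(e)=0$, then $\xi(x)+t\xi(v)$ lies in a discrete set of rationals. As $\xi(x)$ is irrational, there are finitely many crossing times, and they are nonzero and of the form
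\begin{equation}\label{eq:time}
t=\frac{c-\xi(x)}{\xi(v)},\qquad c\in\QQ .
\end{equation}

\begin{lemma}\label{lem:twist}
Let $\ell:\RR\to\RR$ be $\QQ$-linear with $\ell(1)=0$. Let $f:[0,1]\to\RR$ be continuous and agree with $\ell$ at $0$, at $1$ and at the crossing times. If the path $\Psi(t,f(t))$ meets $B'$ only at rational times, then it is equivalent to $\sigma_{m+je}$ for infinitely many integers $j$.
\end{lemma}

\begin{proof}
Let $h$ be the factorial of the degree of $M'$. The crossing times cut $[0,1]\times\RR/h\ZZ$ into annuli. On the interior of each, $\Psi$ lifts to $M'$ through every sheet, and the lifts extend to the closed annulus. So the pairs of points joined by the lifts of a path across an annulus depend only on its ends. It thus suffices to find infinitely many $j$ such that, modulo $h$, the number $jt$ is zero at $t=1$ and at the rational crossing times, and is close to $\ell(t)$ at the irrational crossing times $t_i$. At the latter the path is off $B'$, so a small error is harmless.

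The first condition holds for all multiples $j$ of a fixed integer. If $\sum k_it_i\in\QQ$ with $k_i\in\ZZ$, then $\sum k_i\ell(t_i)=0$. So by Kronecker's theorem the second condition holds for infinitely many of these multiples.
\end{proof}

Let $M_1$ be the quotient of $M$ with fibre $\Omega/\Nf$, and let $B_1$ be the union of the flats of nonnegative slope. By Proposition~\ref{prop:choice}(i), the meridians of all other flats have trivial monodromy in $M_1$, so $M_1$ is an unbranched covering over $\TT\setminus B_1$. By \eqref{eq:pass}, every $\sigma_m$ avoids $B_1$ before its end. Let $\tilde x$ denote the point over $x$ in sheet $\Delta$, in $M$ or in $M_1$. Let $E^\perp\subset V$ be the annihilator of $E$.

\begin{lemma}\label{lem:zero}
Let $\tilde y\in M_1$ lie over $y$, and let $m_0\in\Lambda$. The set of $m\in m_0+(\Lambda\cap E^\perp)$ for which $\sigma_m$ lifts to a path from $\tilde x$ to $\tilde y$ has $m_0$ in its Zariski closure.
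\end{lemma}

\begin{proof}
If no flat has slope zero, then $M_1=\TT$ by Proposition~\ref{prop:choice}(ii), and there is nothing to prove. Assume there is one. The span of $E$ meets $\ker A$ trivially, so $V=E^\perp\oplus V'$ for some $V'$ annihilated by $\ker A$. The flats of slope zero are invariant under $V'$, and those of positive slope under $E^\perp$. So the complement of $B_1$ in $V$ is a product, and every meridian of slope zero at $x$ is homotopic in it to a loop in $x+E^\perp$. By Proposition~\ref{prop:choice}(ii), the covering $M_1$ remains connected over the image of $x+E^\perp$ in $\TT\setminus B_1$.

Lift $\sigma_{m_0}$ so that it ends at $\tilde y$, and let $\tilde x'$ be its initial point. By Lemma~\ref{lem:dense} there is $z\in E^\perp$ such that the segment $[x,x+z]$ avoids $B_1$ and lifts to a path from $\tilde x$ to a point very close to $\tilde x'$. Let $m'\in\Lambda\cap E^\perp$ be the lattice vector close to $z$, and put $m=m_0+m'$. The broken path from $x$ to $x+z$ to $y+m$ avoids $B_1$ before its end, and lifts to a path from $\tilde x$ to $\tilde y$. This persists for $z$ in an open subset of $E^\perp$.

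Take $z=ue$ in this set, where $u\in\RR$ and $e\in\Lambda\cap E^\perp$ is parallel to no flat of slope zero. The flats of positive slope are parallel to $e$ and miss $\sigma_m$, so they miss $\Psi$. In \eqref{eq:time} we therefore have $A\xi=0$, which gives $\partial_vt=t-1$. Put $\ell=-u\,\partial_v$. Let $f$ pass from $f(0)=0$ to the function $u(1-t)$ before the first crossing time, and then follow it. The path $\Psi(t,f(t))$ is equivalent to the broken path. By Lemma~\ref{lem:twist}, our set contains $m+je$ for infinitely many $j$, so its Zariski closure contains $m+\RR e$. The admissible directions $e$ are dense in an open cone of $E^\perp$. Hence the closure contains $m+E^\perp$, and with it $m_0$.
\end{proof}

Below, \emph{generic} $m$ means $m\in\Lambda$ outside a proper algebraic subset of $V$, which may depend on $x$ and $y$.

\begin{proposition}\label{prop:surgery}
For generic $m$ the following hold.
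\begin{enumerate}[label=(\roman*)]
\item $\sigma_m$ meets no free flat, and meets $B$ only at rational times.
\item Insert a loop $\nu\in\Nf$ at the start of $\sigma_m$, and a loop $\nu'\in\Nf$ just before its end. With respect to $M$, the resulting path is equivalent to $\sigma_{m'}$ for some $m'\in\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta\ne0$ be a rational covector with $A\eta=\lambda\eta$, and let $\tau\in\RR$ be fixed. Subtracting, and then differentiating, we see:
\begin{quote}
$(**)$ If $\eta(x+\tau v)\in\QQ$ for two values of $\eta(m)$, then $\tau\in\QQ$ and $1-\tau+\tau\lambda=0$.
\end{quote}
So for generic $m$ no flat of irrational slope is met. A free plane contains at most two eigenlines of $A$, and for generic $m$ neither annihilates $v$. By \eqref{eq:pass} this proves (i). For (ii) we may assume that there is a free flat.

\medskip\noindent\emph{Step 1: a rational two-dimensional subspace $D\subset V$.}
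If $\xi,\xi'$ is a basis of a free plane, then $\xi\cdot A\xi'-\xi'\cdot A\xi$ is a nonzero quadratic form, by unique factorization. So for almost every $d_0\in V$, the space $D_0=\operatorname{span}(d_0,Ld_0)$ is two-dimensional and transverse to all free flats. Choose such a $d_0$, parallel to no flat, so that the open half-lines from $x$ and from $y$ in direction $d_0$ avoid $B$ and have dense lifts to the Galois closure of the unfolding (Lemma~\ref{lem:dense}).

Up to inversion, the monodromy of a meridian is determined by the point of the completed Galois closure that its lifted path approaches. We can follow the half-line from $x$ until its lift is close to this point, and then circle the flat inside $x+D_0$. So every free meridian at $x$ has the monodromy of a free meridian lying in $x+D_0$. The same holds in $y+D_0$, with base point $y+d_0$. Finitely many loops suffice, so these properties persist when $d_0$ and $D_0$ are perturbed.

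The linear maps $C:V\to V$ whose transposes are scalar on each plane that has a slope form a rational linear space containing $L$. Take a rational $C$ in it close to $L$, and a rational $d$ close to $d_0$. Put $D=\operatorname{span}(d,Cd)$ and $T_D=D/(\Lambda\cap D)$. In each plane that has a slope, fix a rational $\eta\ne0$ with $\eta(d)=0$. It vanishes on $D$. For each free plane $\Pi$ let $\rho_\Pi:V\to D$ be the rational projection along its flats, and put $w_\Pi=\rho_\Pi(Ld-d)$. All these vectors are close to $Ld_0-d_0\ne0$. So we may assume that they are nonzero, and that every ratio $|w_\Pi|/|w_{\Pi'}|$ exceeds $1/(1-\lambda)$ for every negative slope $\lambda$. None of these choices depends on $m$.

\medskip\noindent\emph{Step 2: the slices.}
The slice $x+tv+D$ can meet a flat that has a slope only when $\eta(x+tv)$ lies in a discrete set of rationals. Let $0=\tau_0<\dots<\tau_k=1$ be the times at which it meets such a flat, together with $0$ and $1$. For $0<i<k$ the time $\tau_i$ has the form \eqref{eq:time} with $\xi=\eta$. Since $\eta(d)=(A\eta)(d)=0$, we have $\partial_d\tau_i=0$ for all $i$. Put
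\[
P_i=\{z\in T_D:\ x+\tau_iv+z\text{ lies on a free flat}\},\qquad P=P_0\cup\dots\cup P_k .
\]
These sets are finite, and $0\notin P$ by (i). We claim that for generic $m$, each of $P_0$ and $P_k$ is disjoint from all the other $P_i$.

If $P_j$ meets $P_i$, then $\rho_\Pi(x+\tau_jv)-\rho_{\Pi'}(x+\tau_iv)$ is rational for some free planes $\Pi,\Pi'$. Applying $\partial_d$ gives $\tau_jw_\Pi=\tau_iw_{\Pi'}$. If $j=0$, this forces $i=0$. If $j=k$ and $i<k$, then $\tau_i$ is one of the finitely many ratios of Step 1. It lies in $(0,1)$ and does not equal $1/(1-\lambda)$ for any slope $\lambda$. By $(**)$ this does not happen for generic $m$.

\medskip\noindent\emph{Step 3: the functional.}
We claim that for generic $m$, and all $e\in\Lambda\cap D$ outside finitely many lines, there is a $\QQ$-linear $\ell:\RR\to\RR$ which vanishes at all the $\tau_i$ and equals $1$ at every crossing time of a free flat.

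Fix a rational area form $\det$ on $D$. For a free plane $\Pi$ put $\xi_\Pi=\det(\rho_\Pi(\cdot),e)$. This covector vanishes on $e$, and $e\mapsto\xi_\Pi$ is an isomorphism from $D$ to $\Pi$. Let $\zeta$ run through the list of all the $\xi_\Pi$ and all the $\eta$. Let $X\subset\CC^{2n}$ be the smallest algebraic set defined over $\overline\QQ$ that contains $(x,y)$. It is irreducible, and we also regard $x$, $y$ and $v=y+m-x$ as functions on it. Call a pair of complex parameters $(m,e)$ \emph{good for $\Pi$} if $X$ has a smooth point at which
\begin{itemize}
\item the differentials of $\xi_\Pi(x)$ and $\xi_\Pi(y)$ are independent, and
\item $\xi_\Pi(v)=0$, while $\zeta(v)\ne0$ for every other $\zeta$ in the list.
\end{itemize}
The good pairs form a constructible set by Chevalley's theorem, and an open set by the implicit function theorem. This set is nonempty. Indeed, choose a rational $e$ such that $\xi_\Pi$ is not an eigenvector of $A$ and lies in the plane of no flat whose plane differs from $\Pi$. The gradients $\xi_\Pi$ and $A\xi_\Pi$ of the numbers $\xi_\Pi(x)$ and $\xi_\Pi(y)$ are independent, so these numbers are algebraically independent. The first condition therefore holds at some smooth point, and we can choose $m$ so that the second holds there.

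It follows that all pairs outside a hypersurface are good for every $\Pi$. Goodness is unchanged by scaling $e$. So for generic $m$, the pair $(m,e)$ is good for every $\Pi$ when $e$ avoids finitely many lines.

For such a rational pair, a $\QQ$-linear relation among the numbers $1$, $1/\zeta(v)$ and $\zeta(x)/\zeta(v)$ holds identically on $X$. Its part $(c+c'\xi_\Pi(x))/\xi_\Pi(v)$ is then holomorphic near the point above, which forces $c=c'=0$. We may therefore define $\ell$ to be $-1$ on each $\xi_\Pi(x)/\xi_\Pi(v)$ and zero on the other numbers listed. By \eqref{eq:time} it has the required values.

\medskip\noindent\emph{Step 4: the path.}
For $1\le i\le k$ let
\[
R_i=\{(t,z)\in[\tau_{i-1},\tau_i]\times T_D:\ x+tv+z\text{ lies on no free flat}\}.
\]
This is the complement of finitely many arcs transverse to the slices. The unfolding pulls back to a covering of the part $\tau_{i-1}<t<\tau_i$. Each remaining point of $R_i$ has a half-ball neighbourhood, so this covering extends uniquely to $R_i$, and the extension maps continuously to $M$. Restricting to the two ends of each $R_i$ gives $2k$ coverings of $T_D\setminus P$.

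Away from $B$, the first and last of these coverings are the pullbacks of $M$ to $x+D$ and $y+D$. Step 1 supplies loops around points of $P_0$ that generate the monodromy of $\Nf$ in the first, and loops around points of $P_k$ that do so in the last. We move them slightly off $P$ and base them at $0$; the base point is immaterial since $\Nf$ is normal. By Step 2, each of these loops has trivial monodromy in the other $2k-1$ coverings. So some product $\delta$ of them has the monodromy of $\nu$ in the first covering, that of $\nu'^{-1}$ in the last, and trivial monodromy in the others.

By (i) there is a disc $O$ about $0\in T_D$ such that $[0,1]\times O$ misses the arcs. Apply Lemma~\ref{lem:dense} to a connected Galois covering that dominates all $2k$ coverings. We obtain $z\in D$ such that the segment $[0,z]$ avoids $P$, ends in $O$, and has the same $2k$ monodromies as $\delta$ when it is closed up inside $O$. These conditions are open. So we may take $z=ue$, where $u\in\RR$ and $e\in\Lambda\cap D$ is as in Step 3 and parallel to no flat.

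Consider in $R_i$ the three-sided path
\[
(\tau_{i-1},0)\to(\tau_{i-1},z)\to(\tau_i,z)\to(\tau_i,0),
\]
whose first and last sides run along $[0,z]$. By the choice of $z$, it has the monodromy of the straight path from $(\tau_{i-1},0)$ to $(\tau_i,0)$, preceded by $\nu$ if $i=1$ and followed by $\nu'$ if $i=k$.

By Step 3, no crossing time of a free flat is one of the $\tau_i$, while all other crossing times are. Tilt the first and last sides of each three-sided path slightly into the interior of $R_i$, and concatenate. This gives a path $\Psi(t,f(t))$ with $f$ continuous, equal to $0$ at the $\tau_i$ and to $u$ at the crossing times of the free flats. It is equivalent to the path in (ii), and meets $B$ only where $\sigma_m$ does. Lemma~\ref{lem:twist}, applied to $u\ell$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$, $q$ and $y$ be as above, and let $\tilde y\in M$ be a point over $y$ that folds to $q$. Let $\lambda_l<0$ be the eigenvalue of $\beta_l$, and put $t_l=1/(1-\lambda_l)$. The mirrors with axis $\beta_l$ alternate between two types, one of which is $b_l$. For each $l$ with $t_l$ rational, we require that $\sigma_m(t_l)$ not lie on one of the other type. This condition depends only on the component of $m$ in the factor of $\beta_l$, and is periodic in it. It can be met, because the mirrors of one type form a single $\Lambda$-orbit and $0<t_l<1$. So the $m$ satisfying all these conditions form a Zariski dense set, invariant under $\Lambda\cap E^\perp$.

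By Lemma~\ref{lem:zero}, this set remains Zariski dense if we also require that $\sigma_m$ lift in $M_1$ to a path from $\tilde x$ to the image of $\tilde y$. Choose such an $m$ for which Proposition~\ref{prop:surgery} holds. Before its end, $\sigma_m$ meets only flats of negative slope, and only at rational times. The mirrors through such a point therefore have types $b_l$, for some of the $l$ with $t_l$ equal to that time.

Push $\sigma_m$ slightly off $B$ near these points, and let $g_l\in G$ be the word it has read just before time $t_l$. By Proposition~\ref{prop:choice}(iii) there is $\nu\in\Nf$ such that, for every $l$, the class of the tile $\Delta\nu g_l$ in $Z_l$ is moved by $b_l$. For $l'\ne l$ the generators $b_l$ and $b_{l'}$ commute on $Z_l$, since $\beta_{l'}\notin U_l$. So $b_l$ also moves every tile obtained from $\Delta\nu g_l$ by applying some of $b_1,\dots,b_r$. Consequently, whenever the lift of $\nu\sigma_m$ from $\tilde x$ passes over $B$ before its end, all chambers around the folded point are tiles. That point lies in $Q$, and $M$ is unbranched there.

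This lift ends at a point with the same image in $M_1$ as $\tilde y$. The points of $M$ over $y$ are the orbits of the local fundamental group at $y$ on a nearby fibre, and those of $M_1$ are the orbits of its product with $\Nf$. So inserting a suitable $\nu'\in\Nf$ just before the end makes the lift end at $\tilde y$. By Proposition~\ref{prop:surgery}(ii), some segment $\sigma_{m'}$ has a lift from $\tilde x$ to $\tilde y$ with the same intermediate points over $B$. It folds to a billiard trajectory from $x$ to $q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cubes}]
The motion is the billiard flow in a component of the open configuration space. This component is the interior of its closure, since every configuration with a contact is a limit of configurations with an overlap. Its facets lie in hyperplanes $u_i=c$ and $u_i-u_j=\pm1$, where the $u_i$ are coordinates of the cubes and the finitely many constants $c$ are rational. The reflections in these hyperplanes are signed permutations followed by translations with bounded denominators. They generate a discrete group, so Theorem~\ref{thm:main} applies.
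\end{proof}

\section{A room that no source illuminates}\label{sec:ex}

Lemma~\ref{lem:reflex} uses that no wall separates two adjacent tiles, and Lemma~\ref{lem:frames} uses that every row of tiles ends. The following room has neither property.

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Use coordinates $u_1,u_2,u_3$ modulo $2$, with indices modulo $3$. The mirrors are the twelve strips that make up the sets
\[
F_i=\{u:\ u_i\in\ZZ,\ \operatorname{dist}(u_{i+1},\ZZ)\le\tfrac14\},\qquad i=1,2,3 .
\]
A trajectory stops at the edge of a strip or where two strips meet. The complement of the mirrors is connected, since every face of every unit cube contains a window.

Suppose a trajectory leads from a point $x$ off the mirrors to $-x$. It persists under small changes of $x$, so we may assume that no $x_i$ is an integer. Reflection in $F_i$ changes the sign of $u_i$ modulo $2$. The trajectory therefore unfolds to a segment $X(t)$, $0\le t\le1$, with $X(0)=x$, and it is reflected in $F_i$ exactly when $X(t)\in F_i$. If this happens $R_i$ times, then
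\[
X_i(1)\equiv\varepsilon_ix_i\pmod 2,\qquad\varepsilon_i=(-1)^{R_i+1}.
\]
Two of the three signs agree, so $\varepsilon_i=\varepsilon_{i+1}$ for some $i$.

If both are $+1$, then $(X_i,X_{i+1})$ changes by an integer vector in time $\frac12$. The reflections in $F_i$ come in pairs, at times $t$ and $t+\frac12$. So $R_i$ is even and $\varepsilon_i=-1$, a contradiction.

If both are $-1$, then $(X_i,X_{i+1})$ is an integer point at time $\frac12$. There is a reflection in $F_i$ at that time, and the others come in pairs, at times $t$ and $1-t$. So $R_i$ is odd and $\varepsilon_i=+1$, again a contradiction.
\end{proof}

\begin{thebibliography}{LMW16}

\bibitem[BCY24]{BCY} J.~Beck, W.~W.~L.~Chen and Y.~Yang, \emph{A note on density of geodesics}, arXiv:2403.19960.

\bibitem[Bou68]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[dWT26]{dWT} J.~C.~F.~de Winter and G.~W.~Tokarsky, \emph{Unilluminable rooms: minimal examples, classifications and exceptions}, arXiv:2611.13226.

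\bibitem[EMM15]{EMM} A.~Eskin, M.~Mirzakhani and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $SL(2,\RR)$ action on moduli space}, Ann.\ of Math.\ 182 (2015), 673--721.

\bibitem[Gut84]{Gut} E.~Gutkin, \emph{Billiards on almost integrable polyhedral surfaces}, Ergodic Theory Dynam.\ Systems 4 (1984), 569--584.

\bibitem[HST08]{HST} P.~Hubert, M.~Schmoll and S.~Troubetzkoy, \emph{Modular fibers and illumination problems}, Int.\ Math.\ Res.\ Not.\ (2008), arXiv:math/0602394.

\bibitem[Kle69]{Kle} V.~Klee, \emph{Is every polygonal region illuminable from some point?}, Amer.\ Math.\ Monthly 76 (1969), 180.

\bibitem[LMW16]{LMW} S.~Leli\`evre, T.~Monteil and B.~Weiss, \emph{Everything is illuminated}, Geom.\ Topol.\ 20 (2016), 1737--1762.

\bibitem[PP58]{PP} L.~S.~Penrose and R.~Penrose, \emph{Puzzles for Christmas}, New Scientist 4 (1958), 1580--1581, 1597--1598.

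\bibitem[Tok95]{Tok} G.~W.~Tokarsky, \emph{Polygonal rooms not illuminable from every point}, Amer.\ Math.\ Monthly 102 (1995), 867--879.

\bibitem[Wol19]{Wol} A.~Wolecki, \emph{Illumination in rational billiards}, arXiv:1905.09358.

\bibitem[ZK75]{ZK} A.~N.~Zemlyakov and A.~B.~Katok, \emph{Topological transitivity of billiards in polygons}, Math.\ Notes 18 (1975), 760--764.

\end{thebibliography}
\end{document}
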